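\documentclass[letterpaper,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tcr}{t_{\mathrm{cr}}}
\newcommand{\Ecr}{E_{\mathrm{cr}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\title{The Soft-Decision Gain of Optimal Codes\\ in the Linear Reliability Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the best error exponents attainable by any code under soft- and
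hard-decision decoding in the linear reliability channel (LRC) of Mariona,
Duffy, and M\'edard, who proved a strict ordering of the exponents of random
codes. We prove that the soft-decision reliability function is at least $4/3$
times the hard-decision reliability function at every rate and every noise
level, and that the constant $4/3$ cannot be increased. Above their critical
rates, both functions are determined exactly. At low rates, where neither is
known, the comparison is made code by code. It rests on a general fact about
hard-decision decoding: the union bound is exponentially tight for every code
whose maximal error probability decays faster than that of an optimal code at
the critical rate. As the noise vanishes, the ratio of the reliability functions
tends to $2$, and either of them determines the optimal trade-off between rate
and distance for binary codes.
\end{abstract}

\section{Introduction}

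A decoder that knows how reliable each received bit is can do better than one
that sees only the bits. In the Gaussian channel, this advantage is commonly put
at 2 to 3~dB \cite{CF07}. Such figures come from capacities, from random codes,
or from the probability of confusing two code words. A comparison between the
\emph{best} codes for the two decoders is harder. The best error exponent at a
given rate, called the reliability function, is unknown at low rates even for
the binary symmetric channel (BSC).

Mariona, Duffy, and M\'edard \cite{MDM25} introduced the linear reliability
channel (LRC) as a discrete model in which the value of soft information can be
computed. Its bit reliabilities form an arithmetic progression with largest term
$\beta$, assigned to the bits in a uniformly random order, and the soft
information is that order. The ORBGRAND algorithm \cite{DAM22} is a maximum
likelihood (ML) decoder for this channel. Using the guesswork framework of
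\cite{DLM19}, they computed the soft- and hard-decision error exponents of a
uniformly random code and proved that the first is strictly larger. Their result
gives no lower bound on the ratio of the exponents, and it does not apply to
optimal codes, which are much better than random codes at low rates. We are not
aware of later work on either question.

This work settles both. Writing $\epsilon^*_N$ and $\epsilon^*_Z$ for the soft-
and hard-decision reliability functions of the LRC, we prove that
\begin{equation*}
    \epsilon^*_N(R)\geq\tfrac43\,\epsilon^*_Z(R)
    \qquad\text{for all $\beta>0$ and all rates $R$},
\end{equation*}
and that no larger constant is valid. The number $4/3$ is the ratio of the
second moment to the squared mean of a uniform variable on $[0,\beta]$. It is
the counterpart of the factor $\pi/2$, or 2~dB, of the very noisy Gaussian
channel. Here it is a bound at every noise level, and not only a limit.

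The main step is to show that the union bound is exponentially tight for good
codes. For the BSC, lower bounds on the error probability in terms of the
distance distribution were developed by Litsyn \cite{Lit99}, Barg and McGregor
\cite{BM05,Bar04}, and Burnashev \cite{Bur06,Bur15}. They were used to
determine the reliability function on an interval below the critical rate, and
they are the closest precedent for this step. Our criterion for tightness is of
a different kind, since it involves only the error exponent of the code. Its
proof uses the entropy inequality of Han \cite{Han78} in place of estimates on
intersections of error events, and it accommodates the dependence between bit
flips in the hard-decision LRC.

\section{Overview of Results}

Section~\ref{sec:model} recalls the LRC and defines its reliability functions.
It also describes the hard-decision noise distribution up to a constant factor
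(Lemma~\ref{lm:pmf}) and identifies the critical exponent $\Ecr$, which is the
hard-decision error exponent at the critical rate.

Section~\ref{sec:pair} considers two code words. We show that, at every
distance, the exponent of the probability of confusing them is larger by a
factor of at least $4/3$ under soft-decision decoding (Theorem~\ref{thm:pair}).

Section~\ref{sec:union} passes from pairs to codes. If the maximal hard-decision
error probability of a code has exponent $E>\Ecr$, then so does its union bound
(Theorem~\ref{thm:union}). It follows that the same code has soft-decision
exponent at least $4E/3$ (Theorem~\ref{thm:code}). In particular, this applies
to every linear code with hard-decision exponent above $\Ecr$.

Section~\ref{sec:rel} treats the reliability functions. The exponents of
\cite{MDM25} are optimal above the critical rates (Proposition~\ref{pr:sp}), and
their ratio is at least $4/3$ above the hard-decision critical rate
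(Proposition~\ref{pr:high}). Below that rate, Theorem~\ref{thm:code} applies to
the optimal codes. Together, these give the main result
(Theorem~\ref{thm:main}). We then find the behavior of both functions as
$\beta\to\infty$ (Theorem~\ref{thm:large}).

Section~\ref{sec:conclusion} states what remains open. Appendix~\ref{apx:pair}
proves Theorem~\ref{thm:pair}, and Appendix~\ref{apx:union} proves two
inequalities used for Theorem~\ref{thm:union}.

\section{The Channel Model}\label{sec:model}

Rates, exponents, and entropies are in nats. The binary entropy function is $h$,
the Hamming distance is $d(\cdot,\cdot)$, and binary sequences are added modulo
2. Asymptotic notation refers to the block length $n\to\infty$, with the noise
parameter $\beta>0$ fixed. We write
\begin{equation*}
    b=\frac{\beta}{2},\qquad v_j=\frac{bj}{n},\qquad \ell(v)=\ln\cosh v,\qquad
    \av{F(v)}=\frac1b\int_0^bF(v)\dd v .
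\end{equation*}

The LRC draws a uniformly random permutation $T$ of $\{1,\dots,n\}$. Given $T$,
it flips the input bits independently, the $i$th with probability $q_{T(i)}$,
where
\begin{equation*}
    q_j=\frac{\e^{-\beta j/n}}{1+\e^{-\beta j/n}}=\frac{\e^{-v_j}}{2\cosh v_j}.
\end{equation*}
A soft-decision decoder sees the output and $T$, and a hard-decision decoder
sees only the output. As in \cite{MDM25}, the subscripts $N$ and $Z$ mark these
two cases. The logistic weight of $z\in\{0,1\}^n$ is
$w_T(z)=\sum_{i:z_i=1}T(i)$. If $z$ has Hamming weight $k$, its probabilities as
a noise effect with and without knowledge of $T$ are \cite[Sec.~III]{MDM25}
\begin{equation}\label{eq:pmfs}
    p_N(z)=\frac{\e^{-\beta w_T(z)/n}}{\prod_{j=1}^n(1+\e^{-\beta j/n})},\qquad
    p_Z(z)=\frac{a^n_k}{\binom nk\prod_{j=1}^n(1+\e^{-\beta j/n})},
\end{equation}
where $a^n_k$ is the $k$th elementary symmetric polynomial in the numbers
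$\e^{-\beta j/n}$. The ML decoders minimize the logistic weight and the Hamming
weight of the noise effect, respectively \cite[Sec.~IV]{MDM25}.

For a code $\C\subset\{0,1\}^n$, let $P_N(\C)$ and $P_Z(\C)$ be the average
error probabilities of the ML decoders. Let $\widehat P_Z(\C)\geq P_Z(\C)$ be
the smallest maximal error probability of a hard-decision decoder. If $\C$ is
linear, decoding by coset leaders gives $\widehat P_Z(\C)=P_Z(\C)$.

\begin{definition}
For $A\in\{N,Z\}$ and $R\in(0,\ln2)$, the \emph{reliability function}
$\epsilon^*_A(R)$ is the supremum of those $E$ for which there is a sequence of
codes $\C_n$, with lengths $n\to\infty$, such that
$|\C_n|\geq\e^{nR-o(n)}$ and $P_A(\C_n)\leq\e^{-nE+o(n)}$.
\end{definition}

Discarding the worse half of a code turns an average error probability $P$ into
a maximal error probability of at most $2P$. The definition is therefore
unchanged if maximal error is used, or if code words may be repeated.

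\subsection{The Hard-Decision Noise Effect}

The rate function of the fraction $t\in[0,1]$ of flipped bits is
\begin{equation}\label{eq:I}
    I(t)=\sup_{s\in\mathbb R}\bigl\{\av{\ell(v)-\ell(v-s)}-s(1-2t)\bigr\}.
\end{equation}
It is nonnegative, convex, and continuous, with $I(0)=\av{\ln(1+\e^{-2v})}$. For
$t\in(0,1)$, the maximizer $s=s(t)=I'(t)/2$ solves $1-2t=\av{\tanh(v-s)}$.
Evaluating the integral gives
\begin{equation}\label{eq:s}
    \e^{2s(t)}=\frac{\e^{2bt}-1}{1-\e^{-2b(1-t)}}
    =\e^{b}\,\frac{\sinh(bt)}{\sinh(b(1-t))}.
\end{equation}
We also define
\begin{equation*}
    g(t)=I(t)+h(t),\qquad \kappa(t)=\tfrac12h'(t),\qquad
    \sigma(t)=\tfrac12g'(t)=s(t)+\kappa(t),
\end{equation*}
and note that
\begin{equation}\label{eq:kappa}
    1-2t=\tanh\kappa(t),\qquad
    h(t)=\ln2+\ell(\kappa(t))-\kappa(t)\tanh\kappa(t).
\end{equation}
The following lemma sharpens the limit computed in \cite[App.~A]{MDM25}.

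\begin{lemma}\label{lm:pmf}
The function $\sigma$ extends smoothly to $[0,1]$, with $\sigma(0)>0$,
$\sigma(1/2)=b/2$, and $0\leq\sigma'\leq b$. In particular, $g$ is increasing
and convex. Uniformly over sequences $z$ of Hamming weight $k$, $0\le k\le n$,
\begin{equation*}
    p_Z(z)=\e^{-ng(k/n)+O(1)}.
\end{equation*}
\end{lemma}

\begin{proof}
The function $S(x)=\ln(\sinh(x)/x)$ is smooth, with $S(0)=0$ and $0\leq S'<1$ on
$[0,\infty)$. By \eqref{eq:s},
\begin{equation*}
    2\sigma(t)=b+S(bt)-S(b(1-t)),
\end{equation*}
which gives the claims about $\sigma$. With $q=\e^{-\beta/n}$, the $q$-binomial
theorem yields $a^n_{k+1}/a^n_k=q^{k+1}(1-q^{n-k})/(1-q^{k+1})$. If $p_k$ is the
value of $p_Z$ at weight $k$, then
\begin{equation*}
    \ln\frac{p_k}{p_{k+1}}=\frac{b(n+1)}{n}+S(v_{k+1})-S(v_{n-k})
    =g'(k/n)+O(1/n).
\end{equation*}
Summing, and using $\ln p_0=-ng(0)+O(1)$, completes the proof.
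\end{proof}

Since $s$ is increasing and $\kappa$ is decreasing, there are unique points
$0<t_0<\tcr<1/2$ with $s(t_0)=0$ and $s(\tcr)=\kappa(\tcr)$. The hard-decision
capacity, critical rate, and \emph{critical exponent} are
\begin{equation*}
    C_Z=\ln2-h(t_0),\qquad \Rcr^Z=\ln2-h(\tcr),\qquad \Ecr=I(\tcr)>0.
\end{equation*}

\section{Pairwise Error Exponents}\label{sec:pair}

For $\delta\in(0,1]$, let $\psi_\delta(x)=\ln(1-\delta+\delta\e^x)$, and define
\begin{align}
\label{eq:DN}
    D_N(\delta)&=\sup_{\lambda\in\mathbb R}
        \bigl\{\delta\lambda-\av{\psi_\delta(\lambda-\ell(v))}\bigr\},\\
\label{eq:DZ}
    D_Z(\delta)&=\min_{\eta\in[0,1]}\Bigl\{g\Bigl(\frac\delta2+(1-\delta)\eta\Bigr)
        -\delta\ln2-(1-\delta)h(\eta)\Bigr\}.
\end{align}
These functions bound the probability of confusing two code words, from above in
the soft-decision case and from below in the hard-decision case.

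\begin{lemma}\label{lm:pair}
Let $d(x,x')=d=\delta n\geq1$, and let $B_d=\E\prod_{i=1}^d\sech v_{T(i)}$.
\begin{enumerate}
\item If $x$ is sent, the probability that $x'$ has at least the soft-decision
likelihood of $x$ is at most $B_d$, and $B_d\leq(n+1)\e^{-nD_N(\delta)}$.
\item For any soft-decision decoder, the error probabilities of $x$ and $x'$ sum
to at least $\e^{-b\sqrt n}B_d$.
\item For any hard-decision decoder, the error probabilities of $x$ and $x'$ sum
to at least
\begin{equation}\label{eq:hardpair}
    \sum_y\min\{p_Z(y+x),p_Z(y+x')\}\geq\e^{-nD_Z(\delta)-O(\ln n)},
\end{equation}
uniformly in $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2\sqrt{q_j(1-q_j)}=\sech v_j$, the Bhattacharyya bound, averaged over
$T$, is $B_d$. Keeping only the terms of degree $d$ in the product below gives
\begin{equation*}
    \binom nd\delta^d(1-\delta)^{n-d}\e^{\lambda d}B_d
    \leq\prod_{j=1}^n(1-\delta+\delta\e^{\lambda}\sech v_j)
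    \leq\e^{n\av{\psi_\delta(\lambda-\ell(v))}},
\end{equation*}
where the last step uses that $\psi_\delta(\lambda-\ell(v))$ decreases in $v$.
As $\binom nd\delta^d(1-\delta)^{n-d}\geq1/(n+1)$, the first claim follows.

For any decoder, the two error probabilities sum to at least the sum over
outputs of the smaller likelihood. Given $T$, this equals
$\E[\e^{-|\Sigma|}]\prod_i\sech v_{T(i)}$, where $i$ ranges over the positions
in which $x$ and $x'$ differ and $\Sigma=\sum_i\pm v_{T(i)}$ has independent
uniform signs. Jensen's inequality gives
$\E[\e^{-|\Sigma|}]\geq\e^{-b\sqrt n}$, which proves the second claim.

For the third, let $\eta$ attain \eqref{eq:DZ}. Consider the $y$ that differ
from $x$ in $\lfloor d/2\rfloor$ of those positions and in
$\lfloor\eta(n-d)\rfloor$ of the others. There are
$\exp(d\ln2+(n-d)h(\eta)-O(\ln n))$ of them, and each is at distance
$d/2+\eta(n-d)+O(1)$ from both words. Now apply Lemma~\ref{lm:pmf}.
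\end{proof}

The comparison of the two exponents is elementary but delicate, because it is
asymptotically an equality as $\beta\to0$. Its proof is in
Appendix~\ref{apx:pair}.

\begin{theorem}\label{thm:pair}
For all $\beta>0$ and $\delta\in(0,1]$, $D_N(\delta)\geq\frac43D_Z(\delta)$.
\end{theorem}

\section{The Union Bound for Hard-Decision Decoding}\label{sec:union}

Theorem~\ref{thm:pair} does not by itself compare the error probabilities of a
code. A code could owe its hard-decision performance to heavy overlap between
its pairwise error events, and that overlap need not survive when the decoding
metric changes. We show that this does not happen above the critical exponent.
Let
\begin{equation*}
    U(\C)=\frac1{|\C|}\sum_{\substack{x,x'\in\C\\x\neq x'}}
    \e^{-nD_Z(d(x,x')/n)}
\end{equation*}
be the union bound formed from the pairwise exponents.

\begin{theorem}\label{thm:union}
If $\widehat P_Z(\C_n)\leq\e^{-nE+o(n)}$ with $E>\Ecr$, then
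$U(\C_n)\leq\e^{-nE+o(n)}$.
\end{theorem}

The idea is as follows. If the union bound is loose, then it is dominated by
outputs that are about equally close to many code words, and every decoder fails
on such outputs. Flipping one bit changes the weight that the union bound gives
to an output in a tightly constrained way. This forces these outputs to have
large entropy, and hence probability at least $\e^{-n\Ecr-o(n)}$.

Two inequalities make this quantitative. Both are proved in
Appendix~\ref{apx:union}. For $\sigma>0$, let
\begin{equation}\label{eq:L}
    u=\frac1{1+\e^\sigma},\qquad a=1-2u=\tanh\frac\sigma2,\qquad
    L_\sigma(t)=h(u)-(\sigma+a)(u-t),
\end{equation}
and for $r>0$, let
\begin{equation*}
    \mu(r)=\frac{r-\e^{-\sigma}}{2\sinh\sigma},\qquad
    \Xi(r)=\mu(r)\ln(1+r\e^{\sigma})+(1-\mu(r))\ln(1+r\e^{-\sigma})
    -L_\sigma(\mu(r)).
\end{equation*}

\begin{lemma}\label{lm:xi}
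For all $\sigma,r>0$, $\Xi(r)+r^2\,\Xi(1/r)\geq0$.
\end{lemma}

\begin{lemma}\label{lm:phi}
For all $t\in[0,\tcr]$, $g(t)-L_{\sigma(t)}(t)\leq\Ecr$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Suppose that $U(\C_n)\geq\e^{-n(E-c)}$ along a subsequence, for some $c>0$. We
show that $E\leq\Ecr$. Write $\C=\C_n$ and $M=|\C|$, and let $y^i$ denote $y$
with its $i$th bit flipped.

\emph{Step 1: a distribution on pairwise errors.}
Let $\alpha_k=\e^{-ng(k/n)/2}$. Let $W(k,k')$ be $\alpha_k\alpha_{k'}$ times the
number of triples $(x,x',y)$ in which $x\neq x'$ are code words, $d(x,y)=k$, and
$d(x',y)=k'$. A fixed pair at distance $d$ contributes $\binom dj\binom{n-d}m$
triples, where $k=j+m$ and $k'=d-j+m$. Replacing $j$ by $\lfloor d/2\rfloor$
preserves $k+k'$ and does not decrease this count. Since $g$ is convex, it does
not decrease $\alpha_k\alpha_{k'}$ either. The maximum $W^*$ of $W$ is therefore
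attained at some $(k_0,k_0)$ or $(k_0,k_0+1)$. By Lemma~\ref{lm:pmf} and
\eqref{eq:hardpair},
\begin{equation}\label{eq:Wstar}
    W^*\geq\e^{-o(n)}MU(\C)\geq M\e^{-n(E-c)-o(n)}.
\end{equation}
Pass to a subsequence along which $k_0/n\to t\in[0,1]$, and let
$\sigma=\sigma(t)$. Define
\begin{equation*}
    \gamma(x,y)=\alpha_k\,\e^{-|k-k_0|/\sqrt n}\quad\text{for }k=d(x,y),\qquad
    Q(x,x',y)=\frac{\gamma(x,y)\gamma(x',y)}{\Omega}\quad\text{for }x\neq x'
    \text{ in }\C,
\end{equation*}
where $\Omega\geq W^*/\e$ makes $Q$ a probability distribution. Let $(X,X',Y)$
have law $Q$. Let $\mathcal A$ be the event that $d(X,Y)$ and $d(X',Y)$ are both
within $n^{3/4}$ of $k_0$. The maximality of $W^*$ gives
\begin{equation}\label{eq:window}
    Q(\mathcal A^c)\leq\e(n+1)^2\e^{-n^{1/4}}.
\end{equation}
Furthermore, for all $x,y,i$,
\begin{equation}\label{eq:flip}
    \ln\frac{\gamma(x,y^i)}{\gamma(x,y)}=\pm\,\sigma\bigl(d(x,y)/n\bigr)+O(n^{-1/2}),
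\end{equation}
with the positive sign when $x_i\neq y_i$. Thus, flipping a bit of $y$ changes
$\gamma(x,y)$ by a bounded factor, and for large $n$, $\gamma(x,y)$ is
decreasing in $d(x,y)$.

\emph{Step 2: no code word dominates.}
Let $f(y)=\sum_{x\in\C}\gamma(x,y)$ and $\pi_y(x)=\gamma(x,y)/f(y)$. The
marginals of $Q$ are
\begin{equation}\label{eq:marg}
    Q(x,y)=\frac{\gamma(x,y)f(y)(1-\pi_y(x))}{\Omega},\qquad
    Q(y)=\frac{f(y)^2\bigl(1-\sum_x\pi_y(x)^2\bigr)}{\Omega}.
\end{equation}
Let $x_0(y)$ be a code word nearest to $y$, so that $\pi_0=\pi_y(x_0(y))$ is the
largest value of $\pi_y$. Call $y$ \emph{peaked} if $\pi_0\geq1/n$. For peaked
$y$,
\begin{equation*}
    Q(X'=x_0(y)\mid Y=y)=\frac{\pi_0(1-\pi_0)}{1-\sum_x\pi_y(x)^2}
    \geq\frac{\pi_0}{1+\pi_0}\geq\frac1{2n}.
\end{equation*}
On $\mathcal A$, Lemma~\ref{lm:pmf} gives
$\gamma(X,Y)\gamma(X',Y)\leq\e^{o(n)}p_Z(X+Y)$. Hence, by \eqref{eq:Wstar},
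\begin{equation*}
    Q\bigl(\mathcal A\cap\{X'=x_0(Y)\}\bigr)
    \leq\frac{\e^{o(n)}}{\Omega}\sum_y\sum_{x\neq x_0(y)}p_Z(x+y)
    =\frac{\e^{o(n)}MP_Z(\C)}{\Omega}\leq\e^{-cn+o(n)}.
\end{equation*}
Together with \eqref{eq:window}, these bounds show that
\begin{equation}\label{eq:peaked}
    Q(Y\text{ is peaked})\to0.
\end{equation}

\emph{Step 3: the entropy of the output.}
Let $r_i(y)=f(y^i)/f(y)$. These ratios are bounded above and away from zero, and
$r_i(y^i)=1/r_i(y)$. If $y$ is not peaked, then all values of $\pi_y$ and
$\pi_{y^i}$ are $O(1/n)$. For such $y$, \eqref{eq:marg} gives, up to factors
$1+O(1/n)$,
\begin{equation}\label{eq:ratios}
    Q(x\mid y)\approx\pi_y(x),\qquad
    \frac{Q(x,y^i)}{Q(x,y)}\approx r_i(y)\frac{\gamma(x,y^i)}{\gamma(x,y)},\qquad
    \frac{Q(y^i)}{Q(y)}\approx r_i(y)^2.
\end{equation}
Let $J$ be an independent uniform index, let $r=r_J(Y)$, and let $V$ be the
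indicator of $X_J\neq Y_J$. By \eqref{eq:window}, $\E V\to t$. On $\mathcal A$,
\eqref{eq:flip} shows that $\gamma(X,Y^J)/\gamma(X,Y)$ is $\e^{\sigma}+o(1)$ if
$V=1$ and $\e^{-\sigma}+o(1)$ if $V=0$. Since $r$ is the average of this ratio
under $\pi_Y$, \eqref{eq:peaked} and the first relation in \eqref{eq:ratios}
imply
\begin{equation}\label{eq:mu}
    \E\bigl|Q(V=1\mid Y,J)-\mu(r)\bigr|\to0,\qquad\text{and so}\qquad
    \E\,\mu(r)\to t.
\end{equation}
Let $Y_{-i}$ be $Y$ with its $i$th bit removed. The chain rule and the fact that
conditioning reduces entropy give Han's inequality,
\begin{equation*}
    \frac1nH(Y\mid X)\geq\frac1n\sum_{i=1}^nH(Y_i\mid X,Y_{-i})
    =\E\ln\Bigl(1+\frac{Q(X,Y^J)}{Q(X,Y)}\Bigr).
\end{equation*}
The logarithm is always nonnegative. When $\mathcal A$ occurs and $Y$ is not
peaked, the second relation in \eqref{eq:ratios} shows that it is
$\ln(1+r\e^{\pm\sigma})+o(1)$, with the sign determined by $V$. Using
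\eqref{eq:mu} and the fact that $L_\sigma$ is affine,
\begin{equation}\label{eq:ent0}
    \frac1nH(Y\mid X)\geq L_\sigma(t)+\E\,\Xi(r)-o(1).
\end{equation}
Next, the substitution $y\mapsto y^i$ gives
\begin{equation*}
    \E\,\Xi(r)=\frac1n\sum_{i=1}^n\sum_yQ(y^i)\,\Xi\bigl(1/r_i(y)\bigr)
    =\E\bigl[r^2\,\Xi(1/r)\bigr]+o(1).
\end{equation*}
Here we used the third relation in \eqref{eq:ratios} for $y$ that are not
peaked. The peaked $y$ contribute $o(1)$ by \eqref{eq:peaked}, because
$Q(y^i)/Q(y)$ is bounded. By Lemma~\ref{lm:xi}, $2\E\,\Xi(r)\geq-o(1)$, and
\eqref{eq:ent0} becomes
\begin{equation}\label{eq:ent}
    H(Y\mid X)\geq nL_\sigma(t)-o(n).
\end{equation}

On the other hand, $H(Y\mid X)\leq H(X+Y)\leq nh(t)+o(n)$, and concavity gives
$h(t)\leq h(u)-\sigma(u-t)$. Comparing with \eqref{eq:ent} and \eqref{eq:L}, we
find that $t\leq u$. If $t>0$, this says that $2\kappa(t)\geq\sigma(t)$, that
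is, $\kappa(t)\geq s(t)$. Thus $t\leq\tcr$.

\emph{Step 4: change of measure.}
Fix a decoder that attains $\widehat P_Z(\C)$. By \eqref{eq:peaked} and
\eqref{eq:ratios}, it recovers $X$ from $Y$ with $Q$-probability $o(1)$. Under
the distribution $P(x,y)=Q(x)p_Z(x+y)$, it fails with probability at most
$\e^{-nE+o(n)}$. The data processing inequality for relative entropy now gives
\begin{equation*}
    nE-o(n)\leq\sum_{x,y}Q(x,y)\ln\frac{Q(x,y)}{P(x,y)}
    =-\E\ln p_Z(X+Y)-H(Y\mid X)\leq n\bigl(g(t)-L_\sigma(t)\bigr)+o(n).
\end{equation*}
By Lemma~\ref{lm:phi}, $E\leq\Ecr$, which is a contradiction.
\end{proof}

The same proof applies to the BSC, for which $g$ is affine and $\sigma$ is
constant. For the LRC, it yields a comparison of the two decoders on a single
code.

\begin{theorem}\label{thm:code}
If $\widehat P_Z(\C_n)\leq\e^{-nE+o(n)}$ with $E>\Ecr$, then
$P_N(\C_n)\leq\e^{-\frac43nE+o(n)}$.
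\end{theorem}

\begin{proof}
By \eqref{eq:hardpair}, every relative distance $\delta$ between distinct code
words satisfies $D_Z(\delta)\geq E-o(1)$, uniformly. By Theorem~\ref{thm:pair},
it also satisfies $D_N(\delta)\geq D_Z(\delta)+E/3-o(1)$. The soft-decision
union bound, Lemma~\ref{lm:pair}, and Theorem~\ref{thm:union} then give
\begin{equation*}
    P_N(\C_n)\leq\frac{n+1}{|\C_n|}\sum_{x\neq x'}\e^{-nD_N(d(x,x')/n)}
    \leq\e^{-nE/3+o(n)}\,U(\C_n)\leq\e^{-\frac43nE+o(n)}.\qedhere
\end{equation*}
\end{proof}

\section{Reliability Functions for Hard- and Soft-Decision Decoding}\label{sec:rel}

Gallager's bound \cite{Gal65} states that, for additive noise with distribution
$p$ and any $\rho\in[0,1]$, a uniformly random code of size $M$ has expected
error probability at most
$(M2^{-n})^\rho\bigl(\sum_zp(z)^{1/(1+\rho)}\bigr)^{1+\rho}$. With
\eqref{eq:pmfs} and Lemma~\ref{lm:pmf}, it gives
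\begin{equation}\label{eq:rc}
    \epsilon^*_A(R)\geq\epsilon_A(R):=\max_{0\leq\rho\leq1}\{F_A(\rho)-\rho R\},
    \qquad A\in\{N,Z\},
\end{equation}
where
\begin{equation*}
    F_N(\rho)=\av{\ell(v)-(1+\rho)\,\ell\Bigl(\frac v{1+\rho}\Bigr)},\qquad
    F_Z(\rho)=\min_{t\in[0,1]}\bigl\{I(t)+\rho(\ln2-h(t))\bigr\}.
\end{equation*}
The functions $\epsilon_N$ and $\epsilon_Z$ are the error exponents of
\cite[Sec.~VI]{MDM25}, written in nats. The function $F_N$ is strictly concave,
and the soft-decision capacity and critical rate are $C_N=F_N'(0)$ and
$\Rcr^N=F_N'(1)$.

\subsection{High Rates}

The classical sphere-packing argument \cite{SGB67,Har68} carries over to the
LRC.

\begin{proposition}\label{pr:sp}
For $A\in\{N,Z\}$ and $R\geq\Rcr^A$, $\epsilon^*_A(R)=\epsilon_A(R)$. In
particular, $\epsilon^*_Z(\ln2-h(t))=I(t)$ for $t\in[t_0,\tcr]$, and
$\epsilon^*_A(R)=0$ for $R\geq C_A$.
\end{proposition}

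\begin{proof}
In the soft-decision case, condition on $T$. At least half of the decoding
regions of a code of size $M$ have at most $2^{n+1}/M$ elements. Suppose that
there are $\e^{n\eta+o(n)}$ noise effects, each of probability
$\e^{-n(\eta+G)+o(n)}$, where $\eta>\ln2-R$. Almost all of them cause an error
for each of those code words, so $\epsilon^*_A(R)\leq G$.

For hard decisions, let $R=\ln2-h(t)$ with $t\in[t_0,\tcr]$. The sequences of
weight $\lfloor t'n\rfloor$, where $t<t'<1/2$, give $\eta=h(t')$ and $G=I(t')$.
Letting $t'\to t$ shows that $\epsilon^*_Z(R)\leq I(t)$. For
$\rho=s(t)/\kappa(t)\in[0,1]$, the minimum defining $F_Z(\rho)$ is attained at
$t$, so $\epsilon_Z(R)\geq I(t)$.

For soft decisions, let $R=F_N'(\rho)$ with $\rho\in[0,1]$, and take
$\rho'>\rho$. Consider the sequences whose logistic weight is within $n^{7/4}$
of its mean in the LRC with parameter $\beta/(1+\rho')$. By Chebyshev's
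inequality, they have total probability $1-o(1)$ in that channel. By
\eqref{eq:pmfs}, they give $\eta=\ln2-F_N'(\rho')$ and
$G=F_N(\rho')-\rho'F_N'(\rho')$, which are the entropy rate of its noise and the
relative entropy rate to the true noise. Letting $\rho'\to\rho$ shows that
$\epsilon^*_N(R)\leq F_N(\rho)-\rho R$.

Both upper bounds vanish at capacity, and $\epsilon^*_A$ is nonincreasing.
\end{proof}

\begin{proposition}\label{pr:high}
For $R\in[\Rcr^Z,C_Z)$, $\epsilon_N(R)\geq\frac43\epsilon^*_Z(R)$.
\end{proposition}

\begin{proof}
Let $R=\ln2-h(t)$ with $t\in(t_0,\tcr]$, and evaluate $s,\kappa,\sigma$ at $t$.
Then $0<s\leq\kappa$ and $\sigma=s+\kappa\leq b/2$. Take $\rho=s/\kappa$ in
\eqref{eq:rc}. By \eqref{eq:I} and \eqref{eq:kappa},
\begin{equation*}
    \epsilon_N(R)-I(t)\geq\av{\Gamma(v)},\qquad
    \Gamma(v)=\ell(v-s)+\rho\,\ell(\kappa)-(1+\rho)\,\ell\Bigl(\frac v{1+\rho}\Bigr).
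\end{equation*}
Since $\ell$ is convex and $v-s+\rho\kappa=v$, $\Gamma$ is nonnegative. Using
$\ell(x)=x\int_0^1\tanh(xw)\dd w$ and
$\int_0^x\ell=x^2\int_0^1(1-w)\tanh(xw)\dd w$, we obtain
\begin{equation*}
    b\av{\Gamma(v)}\geq\int_0^\sigma\Gamma(v)\dd v
    =\int_0^1\bigl[s^2(1-w)\tanh(sw)+s^2w\tanh(\kappa w)
    +s\kappa(2w-1)\tanh(\kappa w)\bigr]\dd w.
\end{equation*}
Integration by parts shows that
$x\int_0^1(2w-1)\tanh(xw)\dd w=\int_0^xy(1-y/x)\sech^2y\dd y$, which increases
with $x$. We may therefore replace $\kappa$ by $s$ in the last term. Since
$\tanh(xw)\geq w\tanh x$,
\begin{equation}\label{eq:gap}
    b\av{\Gamma(v)}\geq s^2\int_0^1w\bigl[\tanh(sw)+\tanh(\kappa w)\bigr]\dd w
    \geq\frac{s^2}3(\tanh s+\tanh\kappa).
\end{equation}

It remains to bound $I(t)$. As a function of $s$, it vanishes at $0$ and has
derivative $s\av{\sech^2(v-s)}=s[\tanh(b-s)+\tanh s]/b$. The bracket increases
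on $[0,b/2]$, so
\begin{equation*}
    bI(t)\leq\frac{s^2}2\bigl[\tanh(b-s)+\tanh s\bigr].
\end{equation*}
With $c=b/2-s\geq0$, the sum
$\tanh(c+x)+\tanh(c-x)=2\sinh2c/(\cosh2c+\cosh2x)$ is nonincreasing in $|x|$.
Averaging over $|x|\leq b/2$ gives
$2\tanh\kappa=2\av{\tanh(v-s)}\geq\tanh(b-s)-\tanh s$. Hence
$bI(t)\leq s^2(\tanh s+\tanh\kappa)$. By \eqref{eq:gap},
$\av{\Gamma(v)}\geq I(t)/3$, and Proposition~\ref{pr:sp} completes the proof.
\end{proof}

\subsection{All Rates}

The range of Proposition~\ref{pr:high} ends exactly where that of
Theorem~\ref{thm:code} begins.

\begin{theorem}\label{thm:main}
In the LRC with any parameter $\beta>0$, and for every $R\in(0,\ln2)$,
\begin{equation*}
    \epsilon^*_N(R)\geq\frac43\,\epsilon^*_Z(R).
\end{equation*}
The constant is optimal: if $R=\beta^3$, then
$\epsilon^*_N(R)/\epsilon^*_Z(R)\to4/3$ as $\beta\to0$.
\end{theorem}

\begin{proof}
For $R\geq\Rcr^Z$, the inequality follows from Propositions~\ref{pr:sp}
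and~\ref{pr:high}. Let $R<\Rcr^Z$. The minimum defining $F_Z(1)$ is attained at
$\tcr$, so
\begin{equation*}
    \epsilon^*_Z(R)\geq F_Z(1)-R=\Ecr+\Rcr^Z-R>\Ecr.
\end{equation*}
For any $E\in(\Ecr,\epsilon^*_Z(R))$, there are codes with
$|\C_n|\geq\e^{nR-o(n)}$ and $\widehat P_Z(\C_n)\leq\e^{-nE+o(n)}$. By
Theorem~\ref{thm:code}, $\epsilon^*_N(R)\geq4E/3$. Now let
$E\to\epsilon^*_Z(R)$.

We turn to optimality. By the Plotkin bound \cite{MS77}, every code of positive
rate contains two words at distance $d\leq n/2+o(n)$. Jensen's inequality gives
$B_d\geq\e^{-d\av{\ell(v)}-O(1)}$. By the second part of Lemma~\ref{lm:pair} and
$\ell(v)\leq v^2/2$,
\begin{equation*}
    \epsilon^*_N(R)\leq\tfrac12\av{\ell(v)}\leq\frac{b^2}{12}.
\end{equation*}
Let $m=\av{\tanh v}$ and $\theta=1-2t$. Since $\ell''\leq1$, we have
$\av{\ell(v)-\ell(v-s)}\geq sm-s^2/2$, so \eqref{eq:I} gives
$I(t)\geq(m-\theta)^2/2$. Also, $\ln2-h(t)\geq\theta^2/2$. Thus
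$F_Z(1)\geq m^2/4$, and
\begin{equation*}
    \epsilon^*_Z(R)\geq\frac{m^2}4-R.
\end{equation*}
As $\beta\to0$, $m\sim b/2$, so for $R=\beta^3$ this bound is asymptotic to
$b^2/16$. The ratio is therefore at most $4/3+o(1)$.
\end{proof}

\subsection{Low Noise}

Let $\Delta(R)$ be the supremum of the limiting relative minimum distances of
sequences of binary codes with $|\C_n|\geq\e^{nR-o(n)}$. It is positive for
$R\in(0,\ln2)$ by the Gilbert--Varshamov bound \cite{MS77}.

\begin{theorem}\label{thm:large}
For all $\beta>0$ and $R\in(0,\ln2)$,
\begin{equation*}
    \Bigl|\epsilon^*_N(R)-\frac\beta4\Delta(R)^2\Bigr|\leq\ln2,\qquad
    \Bigl|\epsilon^*_Z(R)-\frac\beta8\Delta(R)^2\Bigr|\leq2\ln2.
\end{equation*}
In particular, $\epsilon^*_N(R)/\epsilon^*_Z(R)\to2$ as $\beta\to\infty$ with
$R$ fixed.
\end{theorem}

\begin{proof}
Let a code have minimum distance $d$. If the noise effect $z$ leads the
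soft-decision decoder from $x$ to $x'$, then
$2w_T(z)\geq w_T(z)+w_T(z+x+x')\geq w_T(x+x')\geq d^2/2$. If it causes a
hard-decision error, then it has at least $d/2$ ones, and $w_T(z)\geq d^2/8$.
There are $2^n$ noise effects, and $p_N(z)\leq\e^{-\beta w_T(z)/n}$. This gives
both lower bounds.

For the upper bounds, take two code words at distance $d$. Retaining only the
$d$ least reliable ranks in $B_d$, and using $\sech v\geq\e^{-v}$, gives
$B_d\geq2^{-n}\e^{-\beta d(d+1)/(4n)}$. Similarly, \eqref{eq:pmfs} gives
$p_Z(z)\geq4^{-n}\e^{-\beta k(k+1)/(2n)}$ when $z$ has weight $k$. Apply the
second part of Lemma~\ref{lm:pair} in the first case. In the second, keep a
single $y$ within distance $\lceil d/2\rceil$ of both words in the sum in
\eqref{eq:hardpair}.
\end{proof}

Random codes behave quite differently in this limit. Both $F_N(1)$ and $F_Z(1)$
tend to $\ln2$, so both $\epsilon_N(R)$ and $\epsilon_Z(R)$ tend to $\ln2-R$,
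and their ratio tends to $1$. The factor in Theorem~\ref{thm:main} is thus not
visible in the exponents of \cite{MDM25}, and the restriction on the rate in
Proposition~\ref{pr:high} cannot be dropped.

\section{Conclusion}\label{sec:conclusion}

We showed that soft information multiplies the best error exponent of the LRC by
at least $4/3$ at every rate and noise level, and that this constant is sharp.
Below the hard-decision critical rate, the gain requires no change of code.

Two questions remain. First, we have not determined the reliability functions
themselves below their critical rates. By Theorem~\ref{thm:large}, doing so for
all $\beta$, for either decoder, would determine $\Delta(R)$. That problem is
still open despite recent progress on upper bounds \cite{AG26,Bar26} and lower
bounds \cite{Sag26}. Second, Theorem~\ref{thm:code} assumes that $E>\Ecr$. We do
not know whether its conclusion holds for every code with a smaller exponent. A
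proof would have to go beyond the union bound.

\appendices

\section{Proof of the Ordering of Pairwise Exponents}\label{apx:pair}

We first put $D_Z$ in the same form as $D_N$, and then compare the two
integrands over two ranges. Fix $\delta\in(0,1]$ and write $\psi=\psi_\delta$.
For $\sigma>0$ and $\tau=\tanh\sigma$, define the decreasing functions of
$v\geq0$
\begin{align*}
    x_Z(v)&=\ell(\sigma)+\ell(v-\sigma)-\ell(v)=-\ln\bigl(1+\tau\tanh(v-\sigma)\bigr),\\
    x_N(v)&=\tfrac43\ell(\sigma)-\ell(v).
\end{align*}

\begin{lemma}\label{lm:dual}
There is a $\sigma\in(0,b/2]$ such that
$D_Z(\delta)=\delta\ell(\sigma)-\av{\psi(x_Z(v))}$.
\end{lemma}

\begin{proof}
Let $\eta$ attain \eqref{eq:DZ}, let $t=\delta/2+(1-\delta)\eta$, and evaluate
$s,\kappa,\sigma$ at $t$. If $\delta<1$, then $\eta$ is an interior point and
$h'(\eta)=g'(t)=2\sigma$. This gives $1-2\eta=\tau$,
$h(\eta)=\ln2+\ell(\sigma)-\sigma\tau$, and
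\begin{equation}\label{eq:stat}
    \tanh\kappa=1-2t=(1-\delta)\tau.
\end{equation}
If $\delta=1$, then $t=1/2$, so \eqref{eq:stat} still holds and the term
$h(\eta)$ is absent. In both cases $t\leq1/2$, and hence $\sigma\leq b/2$.
Substituting \eqref{eq:I} and \eqref{eq:kappa} into \eqref{eq:DZ}, and using
$s+\kappa=\sigma$,
\begin{equation*}
    D_Z(\delta)=\av{\ell(v)-\ell(v-s)}+\ell(\kappa)-(1-\delta)\ell(\sigma).
\end{equation*}
By the addition formula for $\cosh$ and \eqref{eq:stat},
\begin{equation*}
    (1-\delta)\cosh v+\delta\cosh\sigma\cosh(v-\sigma)
    =\cosh\sigma\bigl[\cosh(v-\sigma)+\tanh\kappa\sinh(v-\sigma)\bigr]
    =\frac{\cosh\sigma\cosh(v-s)}{\cosh\kappa}.
\end{equation*}
Thus $\psi(x_Z(v))=\ell(\sigma)-\ell(\kappa)+\ell(v-s)-\ell(v)$, and the claim
follows.
\end{proof}

\subsection{The Outer Range}

\begin{lemma}\label{lm:outer}
For $v\geq2\sigma$, $\psi(x_N(v))\leq\frac43\psi(x_Z(v))$.
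\end{lemma}

\begin{proof}
Let $w=v-\sigma\geq\sigma$. The function $\cosh w-\frac\tau3\sinh w$ increases
on $[\sigma,\infty)$. At $w=\sigma$, it equals
$(1-\tau^2/3)\cosh\sigma\geq(1-\tau^2)^{1/3}\cosh\sigma=\cosh^{1/3}\sigma$.
Therefore,
\begin{equation*}
    \e^{x_N}=\e^{x_Z}\,\frac{\cosh^{1/3}\sigma}{\cosh w}
    \leq\e^{x_Z}\Bigl(1-\frac\tau3\tanh w\Bigr)=1+\frac43(\e^{x_Z}-1).
\end{equation*}
Bernoulli's inequality then gives
$1+\delta(\e^{x_N}-1)\leq\bigl(1+\delta(\e^{x_Z}-1)\bigr)^{4/3}$.
\end{proof}

\subsection{The Inner Range}

\begin{lemma}\label{lm:inner}
$\displaystyle\int_0^{2\sigma}\psi(x_N(v))\dd v\leq
\frac43\int_0^{2\sigma}\psi(x_Z(v))\dd v$.
\end{lemma}

\begin{proof}
Write $\psi(x)=\delta x+\varphi(x)$. The function $\varphi$ is convex with
$\varphi(0)=\varphi'(0)=0$, and
\begin{equation}\label{eq:slope}
    0\leq-\varphi'(x)\leq\delta(1-\e^x)\qquad\text{for }x\leq0.
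\end{equation}
We have $\varphi(x)=\varphi(x^+)+\varphi(x^-)$, where $x^+=\max\{x,0\}$ and
$x^-=\min\{x,0\}$. We treat the linear, positive, and negative parts in turn.

For the linear part, direct integration gives
\begin{equation}\label{eq:lin}
    \int_0^{2\sigma}\Bigl(\frac43x_Z-x_N\Bigr)\dd v
    =\int_0^{2\sigma}\Bigl(\frac43\ell(v-\sigma)-\frac13\ell(v)\Bigr)\dd v
    =\frac23\int_0^\sigma\bigl(4\ell(w)-\ell(2w)\bigr)\dd w=:K.
\end{equation}

For the positive part, let $v\in[0,\sigma]$ and $w=\sigma-v$. Then
\begin{equation*}
    \ell(\sigma)=\ell(v)+\ell(w)+\ln(1+\tanh v\tanh w)
    \leq\ell(v)+\ell(w)+w\tanh v\leq2\ell(w)+v\tanh v,
\end{equation*}
where the last step is the tangent bound $\ell(w)\geq\ell(v)+(w-v)\tanh v$. The
same bound gives $\ell(4v/3)\geq\ell(v)+\frac v3\tanh v$, so
\begin{equation*}
    x_N(4v/3)-x_Z(v)\leq\tfrac13\bigl(\ell(\sigma)-v\tanh v\bigr)-\ell(w)\leq0.
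\end{equation*}
In particular, $x_N(4\sigma/3)\leq x_Z(\sigma)=0$. Since $x_Z\geq0$ on
$[0,\sigma]$ and $\varphi$ is nondecreasing on $[0,\infty)$,
\begin{equation}\label{eq:pos}
    \int_0^{2\sigma}\varphi(x_N^+)\dd v
    =\frac43\int_0^\sigma\varphi\bigl(x_N(4v/3)^+\bigr)\dd v
    \leq\frac43\int_0^\sigma\varphi(x_Z)\dd v.
\end{equation}

For the negative part, note that $x_N>0$ on $[0,\sigma]$. Let $v=\sigma+w$ with
$w\in[0,\sigma]$, and let $\omega=\tanh w\leq\tau$. Then $x_Z(v)\leq0$, and
\begin{equation}\label{eq:diff}
    x_Z(v)-x_N(v)=\ell(w)-\tfrac13\ell(\sigma)\leq\tfrac23\ell(w).
\end{equation}
Since $\ell(x)\geq\frac12\tanh^2x$ and
$\tau\omega\leq\frac32\omega^2+\frac16\tau^2$,
\begin{equation*}
    \ln\frac{1+\tau\omega}{1+\omega^2}\leq\omega(\tau-\omega)
    \leq\frac{\omega^2}2+\frac{\tau^2}6\leq\ell(w)+\frac13\ell(\sigma).
\end{equation*}
As $\ell(2w)=2\ell(w)+\ln(1+\omega^2)$, this says that $x_N(v)\geq-\ell(2w)$.
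Combining this with \eqref{eq:slope} and \eqref{eq:diff},
\begin{equation*}
    \varphi(x_N^-)\leq\varphi(x_Z)+\tfrac23\,\delta\,(1-\sech2w)\,\ell(w).
\end{equation*}
The bound is immediate when $x_N\geq x_Z$, and otherwise it follows by
integrating $-\varphi'$ over $[x_N,x_Z]$. With $z=\omega^2$,
\begin{equation*}
    (1-\sech2w)\,\ell(w)=-\frac{z\ln(1-z)}{1+z}
    \leq-\ln(1-z)-\ln(1+z)=4\ell(w)-\ell(2w),
\end{equation*}
because $(1+z)\ln(1+z)\leq z+z^2/2\leq-\ln(1-z)$. Hence
\begin{equation}\label{eq:neg}
    \int_0^{2\sigma}\varphi(x_N^-)\dd v
    \leq\int_\sigma^{2\sigma}\varphi(x_Z)\dd v+\delta K.
\end{equation}
Adding \eqref{eq:pos} and \eqref{eq:neg}, and using \eqref{eq:lin} and
$\varphi\geq0$, gives the result.
\end{proof}

\subsection{Combining the Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Take $\sigma$ from Lemma~\ref{lm:dual}. Since $b\geq2\sigma$,
Lemmas~\ref{lm:outer} and~\ref{lm:inner} give
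$\av{\psi(x_N(v))}\leq\frac43\av{\psi(x_Z(v))}$. Choosing
$\lambda=\frac43\ell(\sigma)$ in \eqref{eq:DN},
\begin{equation*}
    D_N(\delta)\geq\tfrac43\delta\ell(\sigma)-\av{\psi(x_N(v))}
    \geq\tfrac43\bigl(\delta\ell(\sigma)-\av{\psi(x_Z(v))}\bigr)
    =\tfrac43D_Z(\delta).\qedhere
\end{equation*}
\end{proof}

\section{Proof of the Entropy Inequalities}\label{apx:union}

\begin{proof}[Proof of Lemma~\ref{lm:xi}]
Since $h(u)=\sigma u+\ln(1+\e^{-\sigma})$, we may write, with $\mu=\mu(r)$,
\begin{equation*}
    \Xi(r)=\mu\ln\frac{1+r\e^\sigma}{1+\e^\sigma}
    +(1-\mu)\ln\frac{1+r\e^{-\sigma}}{1+\e^{-\sigma}}+a(u-\mu).
\end{equation*}
Substitute $r=(1+\xi)/(1-\xi)$ with $|\xi|<1$, and $\e^\sigma=(1+a)/(1-a)$. Then
\begin{equation*}
    \frac{1+r\e^{\pm\sigma}}{1+\e^{\pm\sigma}}=\frac{1\pm a\xi}{1-\xi},\qquad
    \mu=\frac12+\frac{\xi-a^2}{2a(1-\xi)},\qquad
    a(u-\mu)=-\frac{(1-a^2)\xi}{2(1-\xi)},
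\end{equation*}
and so
\begin{equation*}
    2(1-\xi)^2\,\Xi(r)=(1-\xi)^2\ln\frac{1-a^2\xi^2}{(1-\xi)^2}
    +\frac2a(1-\xi)(\xi-a^2)\artanh(a\xi)-(1-a^2)\xi(1-\xi).
\end{equation*}
Replacing $r$ by $1/r$ replaces $\xi$ by $-\xi$. Hence
$(1-\xi)^2[\Xi(r)+r^2\,\Xi(1/r)]$ is the even part of the right-hand side, which
is
\begin{equation*}
    (1+\xi^2)\ln\frac{1-a^2\xi^2}{1-\xi^2}
    +\frac{2(1+a^2)}a\,\xi\artanh(a\xi)-4\xi\artanh\xi+(1-a^2)\xi^2.
\end{equation*}
Expand in powers of $\xi$, and let $c_j=(1-a^{2j})/j$. The constant term and the
coefficient of $\xi^2$ vanish. For $j\geq2$, the coefficient of $\xi^{2j}$ is
\begin{equation*}
    c_j+c_{j-1}-\frac{2\bigl(jc_j+(j-1)c_{j-1}\bigr)}{2j-1}
    =\frac{c_{j-1}-c_j}{2j-1}.
\end{equation*}
This is positive, because $c_j=\int_{a^2}^1z^{j-1}\dd z$ decreases with $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:phi}]
Let $\Phi(t)=g(t)-L_{\sigma(t)}(t)$, and let $u$ and $a$ be given by
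\eqref{eq:L} with $\sigma=\sigma(t)$. At $t=\tcr$, we have $u=t$, so
$\Phi(\tcr)=I(\tcr)=\Ecr$. It suffices to show that $\Phi'\geq0$ on $(0,\tcr)$.
On this interval $s\leq\kappa$, so $t\leq u$ and $2s\leq\sigma$.

Using $g'=2\sigma$, $h'(u)=\sigma$, and
$\mathrm du/\mathrm d\sigma=-u(1-u)$,
\begin{equation*}
    \Phi'(t)=\sigma-a+\sigma'(t)
    \Bigl[\Bigl(1+\frac{\mathrm da}{\mathrm d\sigma}\Bigr)(u-t)-au(1-u)\Bigr].
\end{equation*}
Since $\mathrm da/\mathrm d\sigma>0$ and $au(1-u)\leq au\leq at+(u-t)$, the
bracket is at least $-at$. By Lemma~\ref{lm:pmf}, $0\leq\sigma'\leq b$, and by
\eqref{eq:s},
\begin{equation*}
    2bt\leq\ln(1+\e^{2s})\leq\ln(1+\e^\sigma)\leq1+\sigma.
\end{equation*}
With $x=\sigma/2$, it follows that
\begin{equation*}
    \Phi'(t)\geq\sigma-a(1+bt)\geq\frac{\tanh x}2\bigl(4x\coth x-3-2x\bigr).
\end{equation*}
Finally, $\sinh x\leq x\e^{x^2/6}$ gives
$(x\coth x)^2=x^2+(x/\sinh x)^2\geq1+2x^2/3$, and
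\begin{equation*}
    16\Bigl(1+\frac{2x^2}3\Bigr)-(3+2x)^2=\frac{20}3x^2-12x+7>0
\end{equation*}
for all $x$. Thus $4x\coth x>3+2x$, and $\Phi'(t)>0$.
\end{proof}

\end{document}
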